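\documentclass{amsart}

\usepackage[margin=1.3in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumerate}
\usepackage[colorlinks=true,citecolor=blue,linkcolor=red,urlcolor=black]{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{cor}[theorem]{Corollary}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\wt}[1]{\widetilde{#1}}

\title[Cusp cross-sections in a unique arithmetic class]{The dimensions in which a cusp cross-section can determine an arithmetic commensurability class}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
A compact flat manifold has the UCC property if exactly one commensurability class of arithmetic hyperbolic manifolds contains it as a cusp cross-section. McCoy and Sell found such manifolds in every dimension $n\geq 32$. We prove that they exist if and only if $n=1$, $n=6$ or $n\geq 8$, and that orientable ones exist if and only if $n=1$ or $n\geq 9$. We also prove that a pair of flat $n$-manifolds sharing no arithmetic commensurability class exists if and only if $n\geq 9$. This answers the two questions posed by McCoy and Sell.

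The examples come from induced actions on tori. The obstructions come from a study of holonomy representations of dimension at most eight.
\end{abstract}
\maketitle

\section{Introduction}
This paper determines the dimensions in which the topology of a single cusp can fix the commensurability class of an arithmetic hyperbolic manifold. By work of Long--Reid and McReynolds, each compact flat $n$-manifold is a cusp cross-section of some arithmetic hyperbolic $(n+1)$-manifold \cite{LR,McR}. Sell discovered that the commensurability class cannot always be prescribed \cite{Sell}, and McCoy and Sell then described the possible classes in terms of the holonomy representation \cite{MS1}. Following \cite{MS2}, a flat manifold has the \emph{unique arithmetic commensurability class (UCC) property} if only one class is possible.

The main theorem of \cite{MS2} produces orientable flat manifolds with the UCC property in all dimensions $n\geq 32$. That paper also covers every $n\geq 10$ with $n\not\equiv 3\bmod 4$, and gives a non-orientable example for $n=6$. Grimbert, McCoy and Sell have since shown that there are no examples for $n=3,4,5$ and no orientable examples for $n=6$ \cite{GMS}. The dimensions
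\[
n=7,\ 8,\ 9,\ 11,\ 15,\ 19,\ 23,\ 27,\ 31
\]
were left open in \cite[Question~1.5]{MS2}. We settle all of them, with and without orientability. By the \emph{standard class} we mean the commensurability class defined by the form $x_1^2+\dots+x_{n+1}^2-x_{n+2}^2$.

\begin{theorem}\label{thm:UCC}
A flat $n$-manifold with the UCC property exists if and only if $n=1$, $n=6$ or $n\geq 8$. An orientable one exists if and only if $n=1$ or $n\geq 9$. In each case there is an example whose unique class is the standard class.
\end{theorem}

Table~\ref{tab:UCC} records where each dimension is treated.

\begin{table}[ht]
\centering
\begin{tabular}{|c|c|c|}\hline
Dimensions & UCC manifolds & Reference\\ \hline
$1$ & orientable & $S^1$\\ \hline
$2,3,4,5$ & none & Lemma~\ref{lem:subreps}, \cite{GMS}\\ \hline
$6$ & non-orientable only & \cite[Lemma~4.2]{MS2}, \cite{GMS}\\ \hline
$7$ & none & Proposition~\ref{prop:no7}\\ \hline
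$8$ & non-orientable only & Lemma~\ref{lem:dim8}, Proposition~\ref{prop:no8}\\ \hline
$n\geq 9$, $n\equiv 1\bmod 4$ & orientable & Lemma~\ref{lem:1mod4}\\ \hline
$n\geq 10$, $n\equiv 2\bmod 4$ & orientable & \cite[Lemma~4.2]{MS2}\\ \hline
$n\geq 11$, $n\equiv 3\bmod 4$ & orientable & Lemma~\ref{lem:3mod4}\\ \hline
$n\geq 12$, $n\equiv 0\bmod 4$ & orientable & \cite[Lemma~5.1]{MS2}\\ \hline
\end{tabular}
\medskip
\caption{Existence of flat $n$-manifolds with the UCC property.}
\label{tab:UCC}
\end{table}

Two flat $n$-manifolds are a \emph{non-arithmetic cusp pair} if no arithmetic commensurability class contains both as cusp cross-sections. Orientable pairs were constructed in \cite{MS2} for all $n\geq 24$ and for several smaller $n$. There are no pairs for $n\leq 6$, because the standard class then contains every flat $n$-manifold \cite{GMS}. The dimensions $7,8,9,11,12,15,17$ and $23$ were left open in \cite[Question~1.6]{MS2}. Here too we find the exact threshold.

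\begin{theorem}\label{thm:pairs}
For $n\leq 8$, every compact flat $n$-manifold is a cusp cross-section in the standard class, so there are no non-arithmetic cusp pairs. For every $n\geq 9$ there is a non-arithmetic cusp pair of orientable flat $n$-manifolds.
\end{theorem}

Our examples are quotients of products by induced actions. This extends the method of \cite[Sections~4--6]{MS2}, from which we also take the idea of using the order three isometry of the Hantzsche--Wendt manifold. The saving in dimension for $n\equiv 3\bmod 4$ comes from letting an infinite crystallographic group act on the second factor, so that its translations contribute to the holonomy. The obstructions use ideas of Calabi, Hiller--Sah \cite{HiSa} and Hiss--Szczepa\'nski \cite{HiSz}.

\subsection*{Proof of Theorems~\ref{thm:UCC} and~\ref{thm:pairs}}
The existence statements in Theorem~\ref{thm:UCC} are assembled as follows.
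\begin{enumerate}[(i)]
\item Lemma~\ref{lem:dim8} gives an example for $n=8$.
\item Lemma~\ref{lem:1mod4} gives orientable examples for $n\geq 9$ with $n\equiv 1\bmod 4$.
\item Lemma~\ref{lem:3mod4} gives orientable examples for $n\geq 11$ with $n\equiv 3\bmod 4$.
\item The circle, the case $n=6$, and orientable examples for all even $n\geq 10$ are in \cite{MS2}; see Theorem~\ref{thm:known}.
\end{enumerate}
All of these lie in the standard class. Non-existence follows from Lemma~\ref{lem:subreps} for $n=2$, since the torus and the Klein bottle have reducible holonomy. It follows from Theorem~\ref{thm:known} for $3\leq n\leq 6$, and from Propositions~\ref{prop:no7} and~\ref{prop:no8} for $n=7,8$.

The first part of Theorem~\ref{thm:pairs} holds for $n\leq 2$ because the holonomy is then diagonal. It is Theorem~\ref{thm:known} for $3\leq n\leq 6$ and Proposition~\ref{prop:standard} for $n=7,8$. For $n\geq 9$, Proposition~\ref{prop:missing} gives an orientable flat $n$-manifold that does not occur in the standard class. It forms a non-arithmetic cusp pair with the orientable manifold of Theorem~\ref{thm:UCC}, which occurs in no other class. \qed

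\subsection*{Use of classification results}
The statements for $3\leq n\leq 6$ are quoted from \cite{GMS} and rest on the computer enumeration of flat manifolds. For $n=7,8$ we use no enumeration of flat manifolds. We do use the list of maximal finite subgroups of $GL_4(\Q)$, and the theorem of Lutowski and Szczepa\'nski that holonomy groups are solvable in dimensions below $15$ \cite{LS}, whose proof is computer-assisted. The constructions need none of these results.

\section{Preliminaries}
We write $C_k$ and $D_k$ for the cyclic and dihedral groups of order $k$. Representations are rational and have finite image. A \emph{line} or a \emph{plane} is a subspace of dimension one or two, and $V^H$ is the fixed space of a group $H$ acting on $V$.

\subsection{Rational quadratic forms}
Unless stated otherwise, forms are rational and positive definite. We write $f\sim g$ for rational equivalence and $I_m$ for the sum of $m$ squares. The forms $f$ and $g$ are \emph{projectively equivalent} if $af\sim g$ for some $a\in\Q_{>0}$. The form $f=\langle a_1,\dots,a_m\rangle$ has discriminant $d(f)=\prod a_i$, taken modulo squares, and Hasse--Witt invariants $\varepsilon_p(f)=\prod_{i<j}(a_i,a_j)_p$. Bilinearity of the Hilbert symbol gives
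\begin{align}
\varepsilon_p(f\oplus g)&=\varepsilon_p(f)\,\varepsilon_p(g)\,(d(f),d(g))_p,\label{eq:sum}\\
\varepsilon_p(af)&=\varepsilon_p(f)\,\bigl(a,(-1)^{m/2}d(f)\bigr)_p\qquad\text{for $m$ even.}\label{eq:scale}
\end{align}

\begin{prop}[{\cite[Proposition~5.4]{MS1}}]\label{prop:proj}
The following are complete projective invariants of a form $f$ of rank $m$.
\begin{enumerate}[(i)]
\item For $m$ even: $d(f)$, together with $\varepsilon_p(f)$ at those primes $p$ for which $(-1)^{m/2}d(f)$ is a square in $\Q_p$.
\item For $m$ odd: the signs $(d(f),(-1)^{(m-1)/2})_p\,\varepsilon_p(f)$ at all primes $p$.
\end{enumerate}
\end{prop}

We use two identities constantly:
\begin{equation}\label{eq:identities}
aI_4\sim I_4\quad(a\in\Q_{>0}),\qquad \langle 2,6,3\rangle\sim I_3.
\end{equation}
The first comes from multiplication by a rational quaternion of norm $a$. The second comes from the orthogonal basis $(1,-1,0)$, $(1,1,-2)$, $(1,1,1)$.

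\begin{lemma}\label{lem:J}
Suppose that $J$ is skew-adjoint for $f$ and that $J^2=-k$ with $k\in\Q_{>0}$. Then $f\sim\langle 1,k\rangle\otimes h$ for some form $h$. In particular, $f$ is hyperbolic over $\Q_p$ whenever $-k$ is a square in $\Q_p$.
\end{lemma}
\begin{proof}
For $u\neq 0$, the vectors $u$ and $Ju$ are orthogonal and $f(Ju)=kf(u)$. The orthogonal complement of their span is $J$-invariant, so we may induct.
\end{proof}

\subsection{Holonomy forms}
A representation \emph{carries} $f$ if it has an invariant form equivalent to $f$. It then carries $af$ for all $a\in\Q_{>0}$. The forms carried by $V_1\oplus\dots\oplus V_k$ are, up to equivalence, exactly the sums $f_1\oplus\dots\oplus f_k$ with $f_i$ carried by $V_i$ \cite[Proposition~6.1]{MS1}.

Let $B=\R^n/\Gamma$ be a compact flat manifold with translation lattice $L$. The holonomy group $G=\Gamma/L$ acts faithfully on the \emph{holonomy representation} $V=L\otimes\Q$. The \emph{holonomy forms} of $B$ are the forms carried by $V$. An isometry whose linear part fixes no non-zero vector has a fixed point, so every element of $G$ fixes a non-zero vector of $V$.

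\begin{lemma}\label{lem:four}
Suppose that the restriction of a representation $Y$ to a normal subgroup is a sum of four pairwise non-isomorphic irreducible representations, which the whole group permutes transitively. Then every form carried by $Y$ is equivalent to $I_{\dim Y}$.
\end{lemma}
\begin{proof}
By Schur's lemma the four summands are orthogonal for any invariant form, and by transitivity they are isometric. The form is therefore a sum of forms $aI_4$, and \eqref{eq:identities} applies.
\end{proof}

\subsection{Arithmetic hyperbolic manifolds}
Commensurability classes of cusped arithmetic hyperbolic $(n+1)$-manifolds correspond to projective classes of rational forms $q$ of signature $(n+1,1)$. The link with holonomy is the following.

\begin{theorem}[{\cite[Theorem~1.1]{MS1}, \cite[Lemma~2.6 and Proposition~2.13]{MS2}}]\label{thm:real}
A compact flat $n$-manifold $B$ is a cusp cross-section in the class of $q$ if and only if $q$ is projectively equivalent to $f\oplus\langle 1,-1\rangle$ for some holonomy form $f$ of $B$. In particular, $B$ occurs in the standard class if and only if $I_n$ is a holonomy form, and $B$ has the UCC property if and only if all its holonomy forms are projectively equivalent.
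\end{theorem}

We collect the earlier results that we need.

\begin{theorem}\label{thm:known}\quad
\begin{enumerate}[(i)]
\item The circle has the UCC property. There are flat manifolds with the UCC property occurring in the standard class for $n=6$, and orientable ones for all even $n\geq 10$ \cite[Lemmas~4.2 and~5.1]{MS2}.
\item For $n\geq 10$ with $n\equiv 2\bmod 4$, there is a flat $n$-manifold with holonomy group $C_3^2$ all of whose holonomy forms have discriminant $3$ \cite[Lemma~2.11 and Proposition~3.3]{MS2}.
\item No flat manifold of dimension $3$, $4$ or $5$, and no orientable flat $6$-manifold, has the UCC property. Every flat manifold of dimension $3\leq n\leq 6$ occurs in the standard class \cite[Theorems~1.1 and~1.2]{GMS}.
\end{enumerate}
\end{theorem}

\subsection{Induced actions}
Let $\Pi$ be a crystallographic group on $\R^m$, where we allow $m=0$ and $\Pi$ finite. Suppose that $\Pi$ acts on a torus $T$ through a finite group of affine maps, and that no non-trivial element has a fixed point in both $\R^m$ and $T$. Then $(\R^m\times T)/\Pi$ is a compact flat manifold. Its holonomy representation is the sum of the linear parts of the two actions. We may add any further representation of $\Pi$ to this sum, by letting $\Pi$ act linearly on a corresponding torus. This is a version of the toral extension of Auslander and Vasquez \cite{Vas}.

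Suppose now that a subgroup $H\leq\Pi$ of finite index $k$ acts on a torus $T$ through a finite group. The \emph{induced action} of $\Pi$ on
\[
T^k=\{F:\Pi\to T\mid F(hx)=hF(x)\text{ for all $h\in H$, $x\in\Pi$}\}
\]
is $(gF)(x)=F(xg)$. Its linear part is the induced representation.

\begin{lemma}\label{lem:induce}
If $g\in\Pi$ is conjugate to an element of $H$ with no fixed point in $T$, then $g$ has no fixed point in $T^k$.
\end{lemma}
\begin{proof}
If $xgx^{-1}=h$ is such an element, then $(gF)(x)=hF(x)\neq F(x)$.
\end{proof}

\subsection{Finite rational matrix groups}
We use the following standard facts. Here $O_p(G)$ is the largest normal $p$-subgroup of $G$.
\begin{enumerate}[(F1)]
\item A finite $p$-subgroup of $GL_m(\Q)$ is conjugate into $S_p\wr S_r$, where $r=\lfloor m/(p-1)\rfloor$ and each $S_p$ acts by its standard representation of dimension $p-1$ \cite{AP,Serre}. In particular, $2$-groups are conjugate to groups of signed permutation matrices. The non-trivial irreducible representations of a $p$-group have dimensions of the form $(p-1)p^k$.
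\item The finite irreducible subgroups of $GL_2(\Q)$ are $C_3,C_4,C_6,D_6,D_8,D_{12}$. Those of $GL_3(\Q)$ are conjugate to groups of signed permutation matrices containing the tetrahedral group $A_4$. Those of $GL_4(\Q)$ are conjugate into the Weyl group $W(F_4)$, into $D_{12}\wr C_2$, or into $C_2\times S_5$ \cite{Dade,BBNWZ}.
\item In a finite solvable group $G$, the Fitting subgroup contains its own centralizer. If $N$ is the largest normal subgroup of order prime to $p$ and $R=O_p(G/N)$, then $(G/N)/R$ acts faithfully on the Frattini quotient $R/\Phi(R)$ \cite[Chapter~6]{Gor}.
\end{enumerate}

The next lemma is the observation behind the bound $p^2-1$ of Hiller and Sah \cite{HiSa}.

\begin{lemma}\label{lem:pgroup}
Let $p$ be an odd prime and $P\leq GL(W)$ a finite $p$-group, with $W^P=0$ and $0<\dim W<p^2-1$. Then some element of order $p$ fixes no non-zero vector.
\end{lemma}
\begin{proof}
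By (F1), either $W$ is irreducible or it is a sum of at most $p$ representations with image $C_p$. In the first case take a central element of order $p$. In the second, $P$ is elementary abelian and is not the union of the at most $p$ kernels.
\end{proof}

\begin{lemma}\label{lem:irreducible}
Let $G\leq GL(Y)$ be finite, solvable and irreducible, with $m=\dim Y\leq 7$.
\begin{enumerate}[(i)]
\item If $m\neq 4$ and $O_p(G)=1$ for all odd $p$, then $Y$ carries $I_m$. The hypothesis holds whenever $m$ is odd.
\item If $m\in\{2,6\}$ and $O_p(G)\neq 1$ for an odd prime $p$, then $p\in\{3,7\}$, with $p=3$ if $m=2$, and $Y$ carries $\langle 1,p\rangle\otimes I_{m/2}$.
\item If $m=4$, then either $Y$ carries $I_4$ or $\langle 1,1,1,5\rangle$, or $G$ is conjugate into $D_{12}\wr C_2$ and $Y$ carries $\langle 1,1,3,3\rangle$.
\end{enumerate}
\end{lemma}
\begin{proof}
A non-trivial normal $p$-subgroup fixes no non-zero vector, so its presence forces $p-1$ to divide $m$. This gives the last sentence of (i) and the restrictions on $p$ in (ii).

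For (i), write $Y$ as induced from a primitive representation $U$ of a subgroup $H$, and let $\overline H$ be the image of $H$ in $GL(U)$. Suppose that $O_p(\overline H)\neq 1$ for some odd $p$. Then $U\neq Y$ and $\dim U$ is even, so $m=6$, $\dim U=2$ and $p=3$. The kernel of the action of $G$ on the three blocks has index at most two in $H$, so its order is divisible by $3$. By (F2) it has a normal Sylow $3$-subgroup, contradicting $O_3(G)=1$.

Thus the Fitting subgroup $F$ of $\overline H$ is a $2$-group. By primitivity and Clifford's theorem, $F$ acts faithfully on an irreducible representation whose dimension is a power of two dividing $m$. So $F$ is $1$, $C_2$, $C_4$ or $D_8$, and its automorphism group is a $2$-group. By (F3), $\overline H$ is a $2$-group. By (F1), $U$ carries a sum of squares, and hence so does $Y$.

For (ii), Lemma~\ref{lem:pgroup} gives $c\in G$ of order $p$ fixing no non-zero vector. As $p\equiv 3\bmod 4$, the Gauss sum $J=\sum_j\left(\frac jp\right)c^j$ satisfies $J^2=-p$ and is skew-adjoint for any invariant form $f$. By Lemma~\ref{lem:J}, $d(f)=p$ and $f$ is hyperbolic at every prime where $-p$ is a square. The same is true of $\langle 1,p\rangle\otimes I_{m/2}$, so Proposition~\ref{prop:proj} applies.

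For (iii), the first two groups in (F2) preserve $I_4$ and $\langle 1,3,1,3\rangle$. The third preserves the form $h$ on the vectors in $\Q^5$ with coordinate sum zero. Since $h\oplus\langle 5\rangle\sim I_5\sim\langle 1,1,1,5,5\rangle$, Witt cancellation gives $h\sim\langle 1,1,1,5\rangle$.
\end{proof}

\section{The UCC property in dimensions \texorpdfstring{$n=8$ and $n\equiv 1\bmod 4$}{n=8 and n=1 mod 4}}
We first construct a free action of $C_2\wr C_4$ on an $8$-torus.

\begin{lemma}\label{lem:dim8}
There is a flat $8$-manifold all of whose holonomy forms are equivalent to $I_8$. It has the UCC property and occurs in the standard class.
\end{lemma}
\begin{proof}
Let $D$ be the group of vectors $d=(d_0,d_1,d_2,d_3)\in\F_2^4$, with indices modulo $4$. Let $G=D\rtimes\langle c\rangle$, where $c$ has order four and shifts the coordinates. Put $w=(1,0,1,0)$ and $z=(1,1,1,1)$. The subgroup $K=\langle w,z\rangle\rtimes\langle c\rangle$ has index four. In it, $z$ is central and $cwc^{-1}=wz$.

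Let $D$ act on $\R/\Z$ by
\[
d\cdot s=(-1)^{d_0}s+\tfrac{d_1}{2},
\]
and let $K$ act on $\R/\Z$ by
\[
c\cdot s=s+\tfrac14,\qquad w\cdot s=-s,\qquad z\cdot s=s+\tfrac12.
\]
These formulas respect the relations of $D$ and $K$. Inducing to $G$ gives actions on two $4$-tori $T_1$ and $T_2$.

To see that $G$ acts freely on $T_1\times T_2$, it suffices to consider involutions, and we apply Lemma~\ref{lem:induce}. An element of $D\setminus\{0,z\}$ has a cyclic shift with $d_0=0$ and $d_1=1$, so it has no fixed point in $T_1$. The elements $z$ and $c^2$ act on the second circle by a half turn, so they have no fixed point in $T_2$. Any remaining involution has the form $(a,b,a,b)c^2$, and this is the conjugate of $c^2$ by $(a,b,0,0)$.

The flat manifold $(T_1\times T_2)/G$ has holonomy representation $V_1\oplus V_2$, the sum of the two induced representations. The restriction of $V_1$ to $D$ is the sum of the four characters $(-1)^{d_j}$. Since $G=DK$, the restriction of $V_2$ to $D$ is the sum of the characters with $w\mapsto-1$ and $z\mapsto 1$. These are the four characters $(-1)^{d_j+d_{j+1}}$. In both cases $c$ permutes the characters transitively. By Lemma~\ref{lem:four}, each $V_i$ carries only $I_4$. Theorem~\ref{thm:real} completes the proof.
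\end{proof}

The element $(1,0,0,0)$ has determinant $-1$, so this manifold is non-orientable. One more dimension is enough to correct this.

\begin{lemma}\label{lem:1mod4}
For each $n\geq 9$ with $n\equiv 1\bmod 4$, there is an orientable flat $n$-manifold with the UCC property that occurs in the standard class.
\end{lemma}
\begin{proof}
Write $n=9+4k$ and keep the notation of Lemma~\ref{lem:dim8}. Take the toral extension by $k$ copies of $V_1$ and by the determinant character of $V_1^{\oplus(k+1)}\oplus V_2$. The result is orientable. By \eqref{eq:identities}, each of its holonomy forms is equivalent to $I_{n-1}\oplus\langle a\rangle\sim aI_n$ for some $a$.
\end{proof}

\section{The UCC property in dimensions \texorpdfstring{$n\equiv 3\bmod 4$}{n=3 mod 4}}\label{sec:3mod4}
Consider the isometries of $\R^3$ given by
\[
\tau(x,y,z)=(z,x,y),\qquad \alpha_1(x,y,z)=(x+\tfrac12,\tfrac12-y,-z),
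\]
and put $\alpha_2=\tau\alpha_1\tau^{-1}$ and $\alpha_3=\tau\alpha_2\tau^{-1}$. Then $\alpha_i^2$ is translation by the basis vector $e_i$, and $\alpha_1\alpha_2\in\Z^3\alpha_3$. The $\alpha_i$ generate the torsion-free fundamental group of the Hantzsche--Wendt manifold $B_{HW}$, on which $\tau$ induces an isometry. The group $\Pi=\langle\alpha_1,\alpha_2,\alpha_3,\tau\rangle$ is crystallographic, with lattice $\Z^3$ and point group $A_4$. The only forms invariant under this point group are the forms $aI_3$. We shall make the torsion of $\Pi$ act freely on an $8$-torus.

\begin{lemma}\label{lem:3mod4}
For each $n\geq 11$ with $n\equiv 3\bmod 4$, there is an orientable flat $n$-manifold with the UCC property that occurs in the standard class.
\end{lemma}
\begin{proof}
Let $H=\Z^3\rtimes\langle\tau\rangle$, a subgroup of index four in $\Pi$. Write $(v,j)$ for the element $x\mapsto\tau^jx+v$, and put $\sigma(v)=v_1+v_2+v_3$. The map $(v,j)\mapsto(\sigma(v),j)$ is a homomorphism $H\to\Z\times\Z/3\Z$.

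Let $\omega=e^{2\pi i/3}$ and $T=\C/\Z[\omega]$. The point $\eta=1/(1-\omega)$ of $T$ has order three and is fixed by $\omega$. So $H$ acts on $T$ by
\[
(v,j)\cdot s=\omega^{\sigma(v)}s+j\eta,
\]
and we induce this to an action of $\Pi$ on $T^4$.

A non-trivial element of $\Pi$ with a fixed point in $\R^3$ lies outside $\pi_1(B_{HW})$, so its linear part has order three. It is therefore conjugate to some $(v,j)\in H$ with $j=\pm1$, and the existence of a fixed point forces $\sigma(v)=0$. This element translates $T$ by $\pm\eta$. By Lemma~\ref{lem:induce}, $(\R^3\times T^4)/\Pi$ is a flat $11$-manifold.

Let $Y$ be the $8$-dimensional linear part of the action on $T^4$. Under $\Z^3$ it splits into four irreducible planes, on which $v$ acts as $\omega$ raised to the powers
\[
v_1+v_2+v_3,\qquad v_1-v_2-v_3,\qquad -v_1+v_2-v_3,\qquad -v_1-v_2+v_3.
\]
No two of these linear functions agree up to sign modulo $3$, so the planes are pairwise non-isomorphic. They are permuted transitively by $\Pi$. By Lemma~\ref{lem:four}, $Y$ carries only $I_8$.

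To reach higher dimensions, let $Z$ be the $4$-dimensional representation of $\Pi$ induced from the character $(v,j)\mapsto(-1)^{\sigma(v)}$ of $H$. A translation $v$ acts on $Z$ as the scalar $(-1)^{\sigma(v)}$. Hence on $Z$ we have $\alpha_i^2=-1$, and $\alpha_i^{-1}\alpha_j=\pm\alpha_k$ for distinct $i,j,k$. Each $\alpha_i$ is thus skew-adjoint for any invariant form. For $u\neq 0$ it follows that $u,\alpha_1u,\alpha_2u,\alpha_3u$ are orthogonal and of equal length. So $Z$ carries only $I_4$.

For $n=11+4k$, take the toral extension by $k$ copies of $Z$. Every holonomy form is equivalent to
\[
aI_3\oplus I_8\oplus I_{4k}\sim aI_n
\]
for some $a$, and Theorem~\ref{thm:real} applies. Finally, $\Pi$ preserves the orientation of $\R^3$ and acts holomorphically on $T^4$. Its generators have determinant one on $Z$, since $\alpha_i^2=-1$ and $\tau^3=1$. So the manifold is orientable.
\end{proof}

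\section{Holonomy representations in dimensions \texorpdfstring{$n\leq 8$}{at most 8}}
In this section and the next two, $B=\R^n/\Gamma$ is a compact flat manifold with $n\leq 8$, and $L$, $G$ and $V$ are as above. The group $G$ is solvable, by the following result.

\begin{theorem}[{\cite[Theorem~1.1]{LS}}]
Every Bieberbach group of dimension less than $15$ is solvable.
\end{theorem}

Fix an invariant form on $V$. For $H\leq G$, let $\Gamma_H$ be the preimage of $H$ in $\Gamma$. If $U\subset V$ is $H$-invariant, then orthogonal projection gives an affine action of $\Gamma_H$ on $U\otimes\R$, which we call the action on $U$. The group $L$ acts through its projection $L_U$, which is a lattice in $U$. An element of $\Gamma$ that acts trivially on the fixed space of its linear part has a fixed point, and so is the identity.

The next lemma is an elementary form of the principal block argument of Hiss and Szczepa\'nski \cite{HiSz}.

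\begin{lemma}\label{lem:block}
Let $P\leq G$ be a $p$-subgroup normalizing a subgroup $N\leq G$ of order prime to $p$. Then $\Gamma_P$ acts on $V^N$ through a Bieberbach group $\Delta$, and the kernel of this action lies in $L$. In particular, $P$ is a quotient of $\Delta$. If $P\neq 1$, then every element of $P$ fixes a non-zero vector of $V^N$.
\end{lemma}
\begin{proof}
Put $L'=L\cap(V^N)^\perp$ and $\overline L=L/L'$. After localizing at $p$, averaging over $N$ gives a splitting of $NP$-modules $L_{(p)}\cong\overline L_{(p)}\oplus L'_{(p)}$. The order of $N$ is invertible and $N$ fixes no non-zero element of $L'_{(p)}$, so $H^2(NP,L'_{(p)})=0$. The localized extension class of $\Gamma_{NP}$ therefore lies in $H^2(NP,\overline L_{(p)})$.

Let $C\leq P$ have order $p$. Localization does not change $H^2(C,-)$, and the extension class restricts non-trivially to $C$ because $\Gamma$ is torsion-free. Hence its image in $H^2(C,\overline L)$ is non-zero. As this holds for all $C$, the group $\Delta=\Gamma_P/L'$ is torsion-free. Its finite index subgroup $\overline L$ acts on $V^N$ as a lattice of translations, so point stabilizers in $\Delta$ are finite and hence trivial.
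\end{proof}

Combining this with Lemma~\ref{lem:pgroup} and $n\leq 8$ gives the following.

\begin{cor}\label{cor:nofixed}
In Lemma~\ref{lem:block}, suppose that $p$ is odd, $P\neq 1$ and $V^{NP}=0$. Then $p=3$, $n=8$ and $N=1$. \qed
\end{cor}

We also need an equivariant version of Calabi's reduction.

\begin{lemma}\label{lem:calabi}
Let $p$ be odd, let $N$ be a normal subgroup of $G$ of order prime to $p$, and let $R$ be a $p$-subgroup with $NR$ normal in $G$. Write $V^N=U\oplus W$ orthogonally, where $U=V^{NR}$, and let $G$ act on $R\cong NR/N$. Then there is a $G$-equivariant homomorphism $\theta:R\to(U\otimes\R)/L_U$ such that:
\begin{enumerate}[(i)]
\item if $W=0$, then $\theta$ is injective;
\item if $0<\dim W<p^2-1$, then $W^{\ker\theta}$ is non-zero and $G$-invariant.
\end{enumerate}
In particular, $\theta$ is non-trivial if $R\neq 1$ and $\dim W<p^2-1$.
\end{lemma}
\begin{proof}
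The group $\Gamma_{NR}$ acts on $U$ by translations, giving an equivariant homomorphism $NR\to(U\otimes\R)/L_U$. Its $p$-primary part factors through $NR/N$, and this is $\theta$.

Let $\Delta$ be the group given by Lemma~\ref{lem:block} for $R$, and let $\Delta_0$ be the subgroup acting trivially on $U$. Then $\Delta_0$ maps onto $\ker\theta$ and acts on $W$ as a Bieberbach group. If $W=0$, then $\Delta_0$ is trivial, proving (i). In case (ii), $W^{\ker\theta}\neq 0$ by Lemma~\ref{lem:pgroup}. This subspace is invariant because $N\ker\theta$ is normal in $G$. The last assertion follows since $W^R=0$.
\end{proof}

\begin{prop}\label{prop:structure}
Suppose that $V$ has no invariant line. Then one of the following holds:
\begin{enumerate}[(i)]
\item $G$ has prime power order;
\item $V$ is the sum of an irreducible plane and an irreducible representation of dimension $5$ or $6$, and $V$ carries $I_n$.
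\end{enumerate}
\end{prop}
\begin{proof}
Assume that $G$ does not have prime power order, and let $p$ be any odd prime dividing $|G|$. Let $N$ be the largest normal subgroup of order prime to $p$, and let $R\neq 1$ be a $p$-subgroup of $G$ mapping isomorphically onto $O_p(G/N)$. Put $X=G/NR$ and $U=V^{NR}$. Then $O_p(X)=1$, and $X$ acts faithfully on $R/\Phi(R)$ by (F3). The Frattini argument gives $G=N\cdot N_G(R)$.

\smallskip
\emph{Step 1: $\dim U\geq 2$.} If $U=0$, then $N=1$ by Corollary~\ref{cor:nofixed}, so $R$ is normal and $V^R=0$. Lemma~\ref{lem:block}, with $R$ in the role of $N$, then shows that no other prime divides $|G|$, contrary to assumption. So $U\neq 0$, and $U$ is not a line. It follows that the homomorphism $\theta$ of Lemma~\ref{lem:calabi} is non-trivial. It also follows that $M=(V^R)^\perp$, on which $R$ acts faithfully, has dimension $2$, $4$ or $6$.

\smallskip
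\emph{Step 2: $\dim M\neq 6$.} Suppose that $\dim M=6$. Then $V^R=U$ is an irreducible plane. The image $G_U$ of $G$ in $GL(U)$ is also the image of $N_G(R)$. By Lemma~\ref{lem:block}, for each prime $q\neq p$ a Sylow $q$-subgroup of $G_U$ is the holonomy group of a torus or a Klein bottle. By (F2) this forces $p=3$ and $G_U\cong C_3$ or $D_6$. A Sylow $3$-subgroup of $G$ containing $R$ then fixes no non-zero vector of $V$, so $N=1$ by Corollary~\ref{cor:nofixed}.

By (F1), $R$ embeds in $C_3\wr C_3$, so $R/\Phi(R)$ has dimension at most three. Thus $X\leq GL_3(\F_3)$. As $GL_8(\Q)$ has no element of order $13$, $X$ is a $\{2,3\}$-group, and its Fitting subgroup is $Q=O_2(X)$. Since $O_2(G_U)=1$, the group $Q$ acts trivially on $U$. Lemma~\ref{lem:block}, applied to a $2$-subgroup of $G$ lifting $Q$ and to the normal subgroup $R$, shows that $Q$ is a quotient of $\Z^2$.

Now $X$ surjects onto $G_U$, so it has an element of order three, and this element acts non-trivially on $Q$ by (F3). Hence $Q$ has three involutions, which it permutes cyclically. They generate a group $C_2^2$ acting faithfully on $R/\Phi(R)$, so all three non-trivial characters of $C_2^2$ occur there. This leaves no room for the trivial character. But $\theta(R)$ is a non-trivial quotient of $R$ on which $Q$ acts trivially, a contradiction.

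\smallskip
\emph{Step 3: the action of $R$.} We now have $\dim M\leq 4$, so $R$ is $C_3$, $C_5$ or $C_3^2$. In the last case $M$ is a sum of two non-isomorphic planes, whose kernels are permuted by $N_G(R)$. Accordingly, $X$ embeds in $C_2$, $C_4$ or $D_8$. In particular $R$ is a Sylow $p$-subgroup of $G$.

Since $X$ acts on $U$ without invariant lines, $X$ is $C_4$ or $D_8$, and $U$ contains an irreducible plane. So $R\neq C_3$ and $\dim M=4$. Moreover, $M$ is irreducible under $N_G(R)$. This is clear for $C_5$, and for $C_3^2$ an element of order four in $X$ exchanges the two planes. Hence, in a decomposition of $V$ into irreducible summands, $R$ acts non-trivially on exactly one summand $V'$, and $\dim V'\geq 4$. The complement $V''$ has dimension at most four and contains an irreducible plane. It is therefore a sum of one or two irreducible planes.

\smallskip
\emph{Step 4: conclusion.} The summand $V'$ is the only one of dimension at least four, so it is the same for every odd prime $p$. Thus $G$ acts on $V''$ through a $2$-group, and on each of its planes through $C_4$ or $D_8$. Squares act by $\pm1$ on each plane, and $-1$ is attained on each. So some product of squares acts on all of $V''$ as $-1$.

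By the Frattini argument applied to the kernel of the action on $V''$, some $2$-element of $N_G(R)$ acts on $V''$ as $-1$. By Lemma~\ref{lem:block} it fixes a non-zero vector of $V^R$. Hence $V^R\neq V''$ and $\dim V'>4$. So $V''$ is a plane and $\dim V'$ is $5$ or $6$.

For each odd $p$, a Sylow $p$-subgroup of $G$ fixes a non-zero vector of $V'$. The image of $G$ in $GL(V')$ therefore has no non-trivial normal $p$-subgroup. By Lemma~\ref{lem:irreducible}(i), both $V'$ and $V''$ carry sums of squares.
\end{proof}

\section{The UCC property in dimensions seven and eight}
The UCC property restricts the dimensions of the summands of the holonomy representation. The following lemma holds for all $n$.

\begin{lemma}\label{lem:subreps}
Let $B$ be a flat $n$-manifold with the UCC property. If $n$ is even, then $V$ has no subrepresentation of odd dimension. If $n\not\equiv 2\bmod 4$, then $V$ has no subrepresentation of dimension congruent to $2$ modulo $4$.
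\end{lemma}
\begin{proof}
Let $V=V'\oplus V''$, with invariant forms $f'$ and $f''$. Each $f_a=af'\oplus f''$ is a holonomy form. If $n$ is even and $\dim V'$ is odd, then $f_1$ and $f_2$ have different discriminants, so they are not projectively equivalent.

Suppose that $\dim V'\equiv 2\bmod 4$ and $n\not\equiv 2\bmod 4$. Let $d'$ and $d''$ be positive integers representing the discriminants of $f'$ and $f''$, and choose a prime $p\equiv-1\bmod 8d'd''$. By quadratic reciprocity, $d'$ and $d''$ are squares modulo $p$, while $-1$ is not. We have $d(f_p)=d(f_1)$, and \eqref{eq:sum} and \eqref{eq:scale} give
\[
\varepsilon_p(f_p)=\varepsilon_p(f_1)(p,-d')_p=-\varepsilon_p(f_1).
\]
By Proposition~\ref{prop:proj}, $f_p$ and $f_1$ are not projectively equivalent.
\end{proof}

\begin{prop}\label{prop:no7}
No flat $7$-manifold has the UCC property.
\end{prop}
\begin{proof}
Suppose that $B$ does. By Lemma~\ref{lem:subreps}, $V$ has no subrepresentation of dimension $2$ or $6$, and hence none of dimension $5$ or $1$. Proposition~\ref{prop:structure} shows that $G$ has prime power order. By (F1), every irreducible summand of $V$ then has even dimension, which is impossible.
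\end{proof}

\begin{prop}\label{prop:no8}
No orientable flat $8$-manifold has the UCC property.
\end{prop}
\begin{proof}
Suppose that $B$ is such a manifold. By Lemma~\ref{lem:subreps}, the irreducible summands of $V$ have dimension $4$ or $8$. By Proposition~\ref{prop:structure}, $G$ is a $p$-group. If $p$ were odd, then $p=3$ by Corollary~\ref{cor:nofixed}, contradicting (F1). So $G$ is a $2$-group.

A central involution acts by $\pm1$ on each irreducible summand, and cannot act by $-1$ on all of $V$. So $V=V_1\oplus V_2$ with $\dim V_i=4$, and $G$ has a unique central involution $z$. Label the summands so that $z$ acts as $-1$ on $V_1$ and trivially on $V_2$. Every non-trivial normal subgroup contains $z$, so $V_1$ is faithful.

By (F1), we may regard $G$ as a subgroup of $D_8\wr C_2$, acting on a sum of two planes $V_1=A\oplus A'$. Put $G_0=G\cap(D_8\times D_8)$. This subgroup has index at most two, so it cannot preserve a line in the irreducible representation $V_2$. In particular it does not act on $V_2$ through an elementary abelian group. Choose $g\in G_0$ such that $w=g^2$ acts non-trivially on $V_2$.

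Squares in $D_8$ are $\pm1$, and $w\notin\{1,z\}$. After relabelling, $w$ acts as $-1$ on $A$ and trivially on $A'$. The conjugates of $w$ lie in $\{w,wz\}$, so $w$ acts on $V_2$ as a central involution, that is, as $-1$. Thus $g^2=-1$ on $A\oplus V_2$, and $g$ has determinant one there. By orientability, $g$ also has determinant one on $A'$. Since $g^2=1$ on $A'$, it acts there as $\pm1$. Replacing $g$ by $gz$ if necessary, we may assume that $g$ acts trivially on $A'$.

Choose lifts $\wt g,\wt z\in\Gamma$. Then $\wt g$ acts on $A'$ as translation by some $v$, and $\wt z\,\wt g\,\wt z^{-1}$ acts as translation by $-v$. Their product has linear part $w$ and acts trivially on $A'=V^w$. It is therefore a non-trivial element of $\Gamma$ with a fixed point, a contradiction.
\end{proof}

\section{The standard class in dimensions seven and eight}
We now show that $V$ carries $I_n$ when $n=7$ or $8$. All but one configuration can be handled by rescaling the summands.

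\begin{lemma}\label{lem:seven}
Let $Y$ be a $7$-dimensional representation of a finite solvable group. Then $Y$ carries $I_7$, unless possibly $Y=Y_3\oplus Y_4$ with $Y_i$ irreducible of dimension $i$ and with the image in $GL(Y_4)$ conjugate into $D_{12}\wr C_2$.
\end{lemma}
\begin{proof}
We use Lemma~\ref{lem:irreducible} and \eqref{eq:identities} throughout. Every plane carries $I_2$ or $\langle 1,3\rangle$, and in the second case it also carries $\langle 2,6\rangle$. Hence every $3$-dimensional representation carries $I_3$, and every reducible one also carries $\langle 1,3,3\rangle$. The following cases are exhaustive.
\begin{enumerate}[(a)]
\item An irreducible summand carries $\langle 1,1,1,p,p,p\rangle$. Put $\langle p\rangle$ on the remaining line.
\item An irreducible summand carries $\langle 1,1,1,5\rangle$. Put $5I_3$ on its complement.
\item An irreducible summand carries $\langle 1,1,3,3\rangle$ and has reducible complement. Put $\langle 1,3,3\rangle$ on the complement.
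\item Every irreducible summand carries a sum of squares or is a plane carrying $\langle 1,3\rangle$. Two such planes together carry $\langle 1,3,2,6\rangle\sim I_4$. If one plane is left over, its complement carries $I_5$, and so $Y$ carries $\langle 2,6\rangle\oplus 3I_5\sim\langle 2,6,3\rangle\oplus I_4$.
\end{enumerate}
In each case $Y$ carries $I_7$.
\end{proof}

The exceptional configuration is excluded by torsion-freeness.

\begin{lemma}\label{lem:134}
Suppose that $V=V_1\oplus V_3\oplus V_4$ with $V_i$ irreducible of dimension $i$, and that the image $G_4$ of $G$ in $GL(V_4)$ lies in $D_{12}\wr C_2$. Then $V_4$ carries $I_4$.
\end{lemma}
\begin{proof}
The Sylow $3$-subgroup $P_4$ of $G_4$ is normal and elementary abelian. If it is trivial, the result follows from (F1). So assume that $P_4\neq 1$, in which case $V_4^{P_4}=0$. If $G_4$ is cyclic or dihedral, then it is $C_{12}$ or $D_{24}$ in its unique faithful irreducible representation. This is realized in $W(F_4)$, whose Coxeter number is $12$, so $V_4$ carries $I_4$. We assume that $G_4$ is neither cyclic nor dihedral and derive a contradiction. Let $\chi$ be the character of $V_1$.

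\smallskip
\emph{Step 1: the structure of $G$.} By (F2), $G$ acts on $V_3$ by signed permutations of a basis $e_1,e_2,e_3$. Let $K$ be the subgroup generated by the $3$-elements of $G$. It acts trivially on $V_1$, through $A_4$ on $V_3$, and through $P_4$ on $V_4$. So $E=[K,K]$ is a normal subgroup $C_2^2$ of $G$. It acts on $V_3$ by even sign changes, and trivially on $V_1\oplus V_4$.

We have $K=EP$, where $P$ is an elementary abelian Sylow $3$-subgroup of $G$. We choose $P$ to permute the $e_i$ cyclically, so that it fixes the line $\ell=\Q(e_1+e_2+e_3)$. By the Frattini argument $G=EPS$, where $S$ is a Sylow $2$-subgroup of $N_G(P)$. Each element of $S$ acts on $V_3$ as $\pm1$ or as plus or minus a transposition.

Apply Lemma~\ref{lem:calabi} with $N=E$ and $R=P$, so that $U=V_1$ and $W=V_4$. As $V_4$ is irreducible, $\ker\theta$ acts trivially on it. Thus $P_4$ is an equivariant quotient of a finite subgroup of a circle. So $P_4\cong C_3$, and $G$ acts on $P_4$ through $\chi$.

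By Lemma~\ref{lem:block}, $S$ is a quotient of a Bieberbach group $\Delta$ acting on the plane $V^P=V_1\oplus\ell$. If $\Delta\cong\Z^2$, then $S$ is abelian and $\chi=1$. Then $G_4$ is abelian and irreducible, hence cyclic, contrary to assumption. So
\[
\Delta=\langle a,\phi\mid\phi a\phi^{-1}=a^{-1}\rangle.
\]
Here $a$ is a translation along one of the lines $V_1$ and $\ell$. The linear part of $\phi$ negates that line and fixes the other. We also write $a$ and $\phi$ for the images in $S$.

\smallskip
\emph{Step 2: a central involution.} If $\chi\neq 1$, then $a$ centralizes $P_4$, while $\phi$ inverts both $a$ and $P_4$. Since $G_4$ is not dihedral, $y=\phi^2$ acts non-trivially on $V_4$. If $\chi=1$, then $P_4$ is central in $G_4$. Since $G_4$ is not abelian, $y=a^2$ acts non-trivially on $V_4$.

In both cases $\langle y\rangle$ is normal in $S$. Being a square in $S$, the element $y$ acts trivially on $V_1\oplus V_3$ and centralizes $P_4$, so it commutes with $K$. The involution $z\in\langle y\rangle$ is therefore central in $G$. It acts trivially on $V_1\oplus V_3$ and as $-1$ on $V_4$.

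Now apply Lemma~\ref{lem:calabi}(i) with $N=E\times\langle z\rangle$, for which $V^N=V_1$. It shows that $P\cong C_3$ and that $S$ acts on $P$ through $\chi$. In particular, $P$ acts faithfully on $V_3$.

\smallskip
\emph{Step 3: the case $\chi\neq 1$.} Here $\phi$ inverts $P$ and fixes $\ell$ pointwise, so it acts on $V_3$ as a transposition, say of $e_1$ and $e_2$. Let $x=\operatorname{diag}(-1,1,-1)\in E$. Then $x\phi$ acts as $-1$ on $V_1$, and it acts on $V_3$ by
\[
e_1\mapsto e_2,\qquad e_2\mapsto-e_1,\qquad e_3\mapsto-e_3.
\]
A power of it acts as $-1$ on $V_4$. So $x\phi$ fixes no non-zero vector of $V$, a contradiction.

\smallskip
\emph{Step 4: the case $\chi=1$.} Here $S$ centralizes $P$, so it acts on $V_3$ by $\pm1$, and $a$ acts trivially on $V_3$. The group $\Gamma$ acts on $V_1$ by translations; let $\Gamma_0$ be the kernel of this action. It contains $[\Gamma,\Gamma]$, and hence lifts of all elements of $E$. It also contains a lift of $a$, since $a\in\Delta$ translates along $\ell$.

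Let $\Lambda$ be the projection of $L\cap\Gamma_0$ to $V_3$. This is a $G$-invariant lattice, so its three coordinate projections agree. After rescaling, we may assume that each of them is $\Z$.

Write $z=b^2$ with $b\in\langle a\rangle$, and choose a lift $\wt b\in\Gamma_0$. It acts on $V_3$ as translation by some vector $v$. Each $x\in E$ commutes with $b$, so the commutator of $\wt b$ with a lift of $x$ lies in $L\cap\Gamma_0$. This gives $v-xv\in\Lambda$ for all $x\in E$, and so $2v\in\Z^3$. The lift $\wt z=\wt b^{\,2}$ of $z$ acts on $V_3$ as translation by $2v$.

If $\Lambda=\Z^3$, we can multiply $\wt z$ by an element of $L\cap\Gamma_0$ to make it act trivially on $V^z=V_1\oplus V_3$. This is impossible. So $\Lambda\neq\Z^3$, and by symmetry $e_1\notin\Lambda$.

Let $x=\operatorname{diag}(1,-1,-1)\in E$. Since $(1+x)\Lambda=2\Z e_1$, we have $\Lambda\cap\Q e_1=2\Z e_1$. A lift $\wt x\in\Gamma_0$ shifts the $e_1$-coordinate by some $c$. Considering $\wt x^{\,2}$ shows that $2ce_1\in\Lambda$, so $c\in\Z$. Hence $\wt x\wt z$ shifts the $e_1$-coordinate by an integer. After multiplying by an element of $L\cap\Gamma_0$, it acts trivially on $V^{xz}=V_1\oplus\Q e_1$. This is again impossible.
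\end{proof}

\begin{prop}\label{prop:standard}
Every compact flat manifold of dimension $7$ or $8$ occurs in the standard class.
\end{prop}
\begin{proof}
By Theorem~\ref{thm:real}, we must show that $V$ carries $I_n$. Let $n=7$. In the exceptional case of Lemma~\ref{lem:seven}, Proposition~\ref{prop:structure} shows that $G$ has prime power order. Such a group has no irreducible representation of dimension three, so this case does not arise.

Let $n=8$. If $V$ has an invariant line, apply Lemma~\ref{lem:seven} to a complement. In the exceptional case, $V_4$ carries $I_4$ by Lemma~\ref{lem:134}, and $V_3$ carries $I_3$. If $V$ has no invariant line, then by Proposition~\ref{prop:structure} we may assume that $G$ is a $p$-group. By Corollary~\ref{cor:nofixed}, $p$ is $2$ or $3$. By (F1), $V$ then carries $I_8$ or $\langle 1,3\rangle\otimes I_4\sim I_8$.
\end{proof}

\section{Non-arithmetic cusp pairs}
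It remains to find manifolds that avoid the standard class. We use toral extensions of two mapping tori.

\begin{prop}\label{prop:missing}
For every $n\geq 9$ there is an orientable flat $n$-manifold for which $I_n$ is not a holonomy form.
\end{prop}
\begin{proof}
For $n\equiv 2\bmod 4$ this is Theorem~\ref{thm:known}(ii), since holonomy of odd order preserves orientation. In the remaining cases, $\omega$ again denotes $e^{2\pi i/3}$.

\smallskip
\emph{The case $n=9+4k$.} Let $\zeta=e^{\pi i/4}$, and let $\Pi=\Z[\zeta]\rtimes\langle t\rangle$, where $t$ has infinite order and acts as multiplication by $\zeta$. This is a $5$-dimensional Bieberbach group with holonomy representation $\Q\oplus\Q(\zeta)$. Let $\Pi$ act on $Y=\Q(\omega)^2$ by
\[
\Bigl(\sum_{j=0}^3u_j\zeta^j\Bigr)\cdot(y_1,y_2)=\bigl((-1)^{u_0+u_2}y_1,(-1)^{u_1+u_3}y_2\bigr),\qquad t\cdot(y_1,y_2)=(\omega y_2,\omega y_1).
\]
This is well defined because multiplication by $\zeta$ exchanges the parities of $u_0+u_2$ and $u_1+u_3$. Take the toral extension by $Y$ and by $k$ further copies of $\Q(\zeta)$. The action on each non-trivial summand is linear over a totally imaginary field, so the resulting $n$-manifold is orientable.

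Let $g$ be an invariant form on $Y$. The two coordinate planes are orthogonal, are exchanged by $t$, and are rotated with order three by $t^2$. So $g\sim h\oplus h$ with $h=\langle a,3a\rangle$. By \eqref{eq:sum}, $d(g)=1$ and $\varepsilon_3(g)=(3,3)_3=-1$.

On $\Q(\zeta)$, the operator $\zeta+\zeta^3$ has square $-2$ and is skew-adjoint for any invariant form. Since $-2$ is a square in $\Q_3$, Lemma~\ref{lem:J} shows that such a form has $d=1$ and $\varepsilon_3=1$. Hence every holonomy form is equivalent to $\langle b\rangle\oplus g'$, where $d(g')=1$ and $\varepsilon_3(g')=-1$. It has $\varepsilon_3=-1$, so it is not equivalent to $I_n$.

\smallskip
\emph{The case $n=12+4k$.} Add a factor $B_{HW}$ to the previous construction. Let $\Z[\zeta]$ act trivially on it, and let $t$ act by the isometry $\tau$ of Section~\ref{sec:3mod4}. The quotient is orientable, and its holonomy representation gains a $3$-dimensional summand with image $A_4$. Every holonomy form is equivalent to $\langle b\rangle\oplus aI_3\oplus g'$, with $g'$ as before. If its discriminant is $1$, then $ab$ is a square and the form is equivalent to $I_4\oplus g'$. This has $\varepsilon_3=-1$.

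\smallskip
\emph{The case of odd $n=11+2k$.} Let $\Pi=\Z[i]\rtimes\langle t\rangle$, where $t$ has infinite order and acts as multiplication by $i$. This is a $3$-dimensional Bieberbach group with holonomy representation $\Q\oplus\Q(i)$. Let $\xi=e^{2\pi i/5}$, and let $s$ be the automorphism $\xi\mapsto\xi^2$ of $\Q(\xi)$. Define an action of $\Pi$ on $Y=\Q(\xi)\otimes\Q(\omega)$ by
\[
u_0+u_1i\longmapsto\xi^{u_0+2u_1}\otimes 1,\qquad t\longmapsto s\otimes\omega.
\]
This is well defined because multiplication by $i$ doubles $u_0+2u_1$ modulo $5$. Take the toral extension by $Y$ and by $k$ further copies of $\Q(i)$. As before, it is orientable.

The image of $\Pi$ in $GL(Y)$ is $(C_5\rtimes C_4)\times C_3$. The first factor acts absolutely irreducibly on $\Q(\xi)$, by the restriction of the standard representation of $S_5$. Its invariant form is therefore equivalent, up to scale, to $h=\langle 1,1,1,5\rangle$. Every invariant form $g$ on $Y$ is the tensor product of this form with a $C_3$-invariant form on $\Q(\omega)$. So $g\sim ah\oplus 3ah$ for some $a$. By \eqref{eq:sum} and \eqref{eq:scale}, $d(g)=1$ and
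\[
\varepsilon_5(g)=(a,5)_5\,(3a,5)_5\,(5,5)_5=(3,5)_5\,(-1,5)_5=-1.
\]
An invariant form $\langle c,c\rangle$ on $\Q(i)$ has $d=1$ and $\varepsilon_5=(c,-1)_5=1$. By \eqref{eq:sum}, every holonomy form has $\varepsilon_5=-1$, and so is not equivalent to $I_n$.
\end{proof}

\end{document}
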